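# A Hadamard Symmetric-Bounce Quantum State of the Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Page's symmetric-bounce state superposes closed universes that are time symmetric about a bounce, at which the perturbations are given Bunch-Davies data. These data are shown to violate the Hadamard condition on every inflationary component, giving an infinite graviton pressure at the bounce. A replacement is proposed that keeps the bounces whose Euclidean continuation stays under the minisuperspace barrier and lets that continuation prepare the perturbations. For a class of potentials including the quadratic and Starobinsky ones, and with no slow-roll approximation, the resulting state is proved to be unique, normalizable in every scalar and tensor mode, and Hadamard. Graviton variances in the $n$th harmonic differ from their Bunch-Davies values by a fraction at most $13/(2n^4)$. The coarse-grained entropy of every graviton mode increases strictly away from the bounce while the slow-roll parameter is at most $1/9$. More than 95% of the original weight is shown to lie on bounces whose Euclidean perturbation action is indefinite. In Page's model, the replacement raises the unconditioned probability of 65 e-folds of inflation from $2\times10^{-83}$ to $0.44$.

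## Introduction

A quantum theory of cosmology predicts little until a state is supplied. That state must account both for a large, nearly flat universe and for the low excitation of its early inhomogeneities, from which the thermodynamic arrow of time derives.

The best-known candidates are the no-boundary [1,2] and tunneling [3] wavefunctions. The no-boundary state explains the low excitation well, but its exponential weighting favors as little inflation as possible. This difficulty is reviewed in [4] and still motivates alternatives, such as a change of spatial topology [5].

Page [6] avoided the exponential weighting by superposing closed Friedmann-Robertson-Walker (FRW) universes that are momentarily static at a bounce, with weights taken from the DeWitt metric. He assigned to the perturbations at each bounce the Bunch-Davies vacuum [7] of the de Sitter spacetime with the same throat radius. He then argued that entropy would grow in both directions of time.

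Three matters were left unsettled. First, the background is not de Sitter, and the inflaton perturbations mix with those of the metric, so it is not evident that the borrowed vacuum is an acceptable state. Second, the growth of entropy was not derived. Third, inflation receives only about $10^{-82}$ of the weight, and it becomes probable only after conditioning on observers.

The ingredients I shall use have a history. The Euclidean continuation of a symmetric bounce is half of the "gondola" instanton of Bousso and Linde [8], and it generically ends on a Hawking-Turok singularity [9]. The idea of letting this region fix the inhomogeneous modes is due to Gratton, Lewis, and Turok [10], whose work is the closest to mine. They showed that finiteness of the action selects one behavior at the singularity, and they computed microwave background spectra. However, selecting a mode at the singularity does not ensure a normalizable wavefunction at the bounce. Khvedelidze, Lavrelashvili, and Tanaka [11] found the reduced Hamiltonian used below and excluded inhomogeneous negative modes for Coleman-De Luccia instantons, on which the inflaton is monotonic. Here the inflaton turns around at the bounce, and turning points can bring negative modes with them [12].

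Recent studies of states prepared by Euclidean wormholes treat probe fields [13,14]. Wick rotation is known to give Hadamard states for test scalar fields on analytic spacetimes [15], and Hadamard states are known to exist for linearized vacuum gravity with compact Cauchy surfaces [16]. Neither theorem covers metric perturbations coupled to a rolling inflaton.

In this paper I give a geometric condition on the bounce under which the coupled perturbations have a normalizable Euclidean ground state. I prove that this state is Hadamard, bound its distance from the Bunch-Davies state, and deduce a second law for every graviton mode. I also prove that positivity fails on most of the original superposition, so that some restriction of the bounces is unavoidable for a Euclidean preparation.

The particular restriction I adopt is a postulate, as are the weights. As in [6], the homogeneous modes are semiclassical and the perturbations are linear. The statements in italics are proved within that setting.

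## 1. Homogeneous modes and their Euclidean caps

Use units with $\hbar=c=4\pi G=1$, and let the inflaton $\phi$ have a smooth potential $V$ that includes the cosmological constant. For the metric $a^2(-d\eta^2+d\Omega_3^2)$, with $\mathcal H=a'/a$ and $f=\phi'$, the field equations are

$$
\mathcal H^2+1=\tfrac13f^2+\tfrac23a^2V,\qquad \mathcal H'=\mathcal H^2+1-f^2,\qquad f'=-2\mathcal Hf-a^2V_\phi. \tag{1}
$$

A symmetric bounce has $\mathcal H=f=0$ at $\eta=0$. It is labeled by the value $\phi_b$ there, and $a_b^2=3/[2V(\phi_b)]$. Write $s=V_\phi/V$, so that the usual slow-roll parameter is $\epsilon=s^2/4$. The model of [6] is

$$
V=\tfrac32m^2(\varphi^2+\lambda),\qquad \varphi=\phi/\sqrt3,\qquad \epsilon=\frac{\varphi^2}{3(\varphi^2+\lambda)^2}, \tag{2}
$$

with $\lambda\approx5\times10^{-111}$.

Now put $\eta=-i\sigma$, let a dot denote $d/d\sigma$, and define $h=-\dot a/a$, $g=\dot\phi$, and $w=\frac23a^2V$. Eqs. (1) become

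$$
\begin{aligned}
w&=1-h^2+\tfrac13g^2,\qquad \dot g=2hg+a^2V_\phi,\\
\dot h&=1-h^2+g^2=w+\tfrac23g^2=2h^2-2+3w.
\end{aligned}\tag{3}
$$

By the *cap* of a bounce I mean the real solution of Eqs. (3) with the bounce as its initial data, on its maximal interval $0\le\sigma<\sigma_*$. Analyticity of $V$ is not required.

Call the cap *sub-barrier* if $0<w\le1$ throughout. The minisuperspace potential of [6] is a positive multiple of $w-1$, so such a cap never crosses to the other side of the bounce hypersurface $w=1$. The inequality $w\le1$ is equivalent to $g^2\le3h^2$.

*If $V>0$, $V_\phi>0$, and $\epsilon\le1/3$ for all $\phi\ge\phi_b$, the cap is sub-barrier. If $\epsilon(\phi_b)>1/3$, it is not.*

For the first statement, $d(a^2g)/d\sigma=a^4V_\phi$ shows that $g\ge0$. The combination $\Gamma=\sqrt3h-g$ vanishes at the bounce and obeys

$$
\dot\Gamma=\left(\sqrt3-\tfrac32s\right)w-\tfrac{2}{\sqrt3}g\,\Gamma. \tag{4}
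$$

The source is nonnegative for $\epsilon\le1/3$, so $\Gamma\ge0$ and $w\le1$. For the second statement, $\dot h(0)=1$ and $\dot g(0)^2=9\epsilon_b$, so $g^2>3h^2$ just after the bounce.

I shall also need that on every sub-barrier cap

$$
\tanh\sigma\le h,\qquad 0<\dot h\le1+2h^2,\qquad \lim_{\sigma\to\sigma_*}a=0,\qquad \int_0^{\sigma_*}\frac{d\sigma}{a^2}=\infty. \tag{5}
$$

The first two properties follow directly from Eqs. (3), and they give the other two if $\sigma_*=\infty$. If $\sigma_*$ is finite, $h$ must diverge there, since otherwise $g$, $\phi$, and $\ln a$ would stay bounded and the solution would extend. Now $y=a^2$ obeys $\ddot y=(4-6w)y$, which has a bounded coefficient, so $y$ and $\dot y$ have finite limits. Since $h=-\dot y/(2y)$ diverges, $y$ tends to zero and is bounded by a multiple of $\sigma_*-\sigma$. This proves (5).

## 2. Sub-barrier proposal for the homogeneous modes

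For the model (2), Page's weight for the bounces is

$$
\mu\,d\varphi_b=(\varphi_b^2+\lambda)^{-7/4}\left|(\varphi_b^2+\lambda)^2-\varphi_b^2\right|^{1/2}d\varphi_b. \tag{6}
$$

I propose to retain this weight on the bounces with sub-barrier caps and to omit the others. The caps will be used only to prepare the inhomogeneous modes. Their background action does not enter the weights, and I do not need them to be saddle points with respect to homogeneous variations, which in general they are not [10].

Let $\varphi_1\approx\lambda$ and $\varphi_2\approx1$ be the roots of $\varphi^2-\varphi+\lambda$, where $\epsilon=1/3$. By Section 1 and the symmetry $\varphi\to-\varphi$, the bounces fall into three sets, whose weights were computed in [6]:

| Range | Weight | Sub-barrier? |
|---|---|---|
| $\lvert\varphi_b\rvert\ge\varphi_2$ | $B(\frac14,\frac32)\approx3.496$ | all |
| $\varphi_1<\lvert\varphi_b\rvert<\varphi_2$ | $\frac43\lambda^{-3/4}\approx7\times10^{82}$ | none |
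| $\lvert\varphi_b\rvert\le\varphi_1$ | $\frac\pi2\lambda^{1/4}\approx4\times10^{-28}$ | not determined here |

The last set is too light to affect what follows. Page found that $|\varphi_b|\gtrsim6.61$ gives at least 65 e-folds, enough to avoid recollapse even with immediate reheating. Neglecting terms that vanish with $\lambda$, the new proposal gives

$$
\mathrm{Prob}(|\varphi_b|>6.61)=\frac{2}{B(\frac14,\frac32)}\int_{6.61}^\infty\varphi^{-3/2}\sqrt{1-\varphi^{-2}}\,d\varphi\approx0.44. \tag{7}
$$

With all of (6) included, the same probability is $2\times10^{-83}$.

The nearly empty universes that expand forever have $\varphi_b^2\lesssim2\lambda$. They carry a fraction $1-3^{-3/4}\approx0.56$ of the original weight, but at most about $10^{-28}$ of the new weight.

## 3. Ground state for the scalar and tensor perturbations

Expand in real orthonormal harmonics on the three-sphere, and set $k^2=n^2-1$ and $\nu^2=n^2-4$. When $V_\phi(\phi_b)\ne0$, the physical inhomogeneous or anisotropic modes are the scalar and tensor harmonics with $n\ge3$ [2,11].

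In longitudinal gauge, with Bardeen potential $\Phi$, the scalar equations are [17]

$$
\begin{aligned}
&\Phi'+\mathcal H\Phi=f\,\delta\phi,\qquad
-\nu^2\Phi=f(\delta\phi'-f\Phi+3\mathcal H\delta\phi)+a^2V_\phi\,\delta\phi,\\
&\delta\phi''+2\mathcal H\delta\phi'+(k^2+a^2V_{\phi\phi})\delta\phi=4f\Phi'-2a^2V_\phi\Phi.
\end{aligned}\tag{8}
$$

After the constraints are solved, the momentum conjugate to $\delta\phi$ is $a^2(\delta\phi'-f\Phi)$ [11]. Therefore

$$
\chi=a\,\delta\phi,\qquad p=a(\delta\phi'-f\Phi+3\mathcal H\delta\phi)
$$

are also a canonical pair. The extra term in $p$ is chosen to make positivity visible. With $\Psi=a\Phi=-(fp+a^2V_\phi\chi)/\nu^2$, Eqs. (8) become

$$
\chi'=p-2\mathcal H\chi+f\Psi,\qquad p'=2\mathcal Hp-(\nu^2+a^2V_{\phi\phi})\chi-a^2V_\phi\Psi, \tag{9}
$$

which imply the remaining equation $\Psi'=f\chi$. Neither $f$ nor $\mathcal H$ appears in a denominator, so this system is regular at the bounce.

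A canonically normalized tensor amplitude $t$ has the action $\frac12\int a^2(t'^2-k^2t^2)d\eta$. For it, take $\chi=at$ and $p=at'$. Both sectors then have Hamiltonians $\frac12\mathcal Bp^2+\mathcal A\chi p+\frac12\mathcal C\chi^2$, with $(\mathcal A,\mathcal B,\mathcal C)$ equal to $(\mathcal H,1,k^2)$ for tensors and to

$$
\left(-2\mathcal H-\frac{fa^2V_\phi}{\nu^2},\ \ 1-\frac{f^2}{\nu^2},\ \ \nu^2+a^2V_{\phi\phi}-\frac{a^4V_\phi^2}{\nu^2}\right)
$$

for scalars.

On the cap, put $p=iP$. The equations become

$$
\dot\chi=A\chi+BP,\qquad \dot P=C\chi-AP, \tag{10}
$$

where

$$
\begin{aligned}
\text{tensor:}\quad&A=-h,&&B=1,&&C=k^2,\\
\text{scalar:}\quad&A=2h-\frac{ga^2V_\phi}{\nu^2},&&B=1+\frac{g^2}{\nu^2},&&C=\nu^2+a^2V_{\phi\phi}-\frac{a^4V_\phi^2}{\nu^2}.
\end{aligned}
$$

Twice the Euclidean action is

$$
I[\chi]=\int_0^{\sigma_*}\left[\frac{(\dot\chi-A\chi)^2}{B}+C\chi^2\right]d\sigma. \tag{11}
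$$

The proposed wavefunction of each mode at the bounce is $\exp(-\frac12\Omega_n\chi^2)$, where

$$
\Omega_n=\inf\{I[\chi]:\ \chi(0)=1,\ \chi=0\text{ near }\sigma_*\}. \tag{12}
$$

This definition needs no knowledge of the physics at the singularity.

For the scalar sector, suppose that along the cap

$$
\frac32\frac{V_{\phi\phi}}{V}-\frac9{20}\frac{V_\phi^2}{V^2}\ge-4. \tag{13}
$$

The potential (2) satisfies this everywhere, because $VV_{\phi\phi}\ge\frac12V_\phi^2$. So does any potential with $\epsilon\le1/3$ and $V_{\phi\phi}/(2V)\ge-1$. In particular, the Starobinsky potential $V\propto(1-e^{-2\phi/\sqrt3})^2$ has $V_{\phi\phi}/(2V)\ge-1/3$, so all its bounces with $\phi_b>0$ and $\epsilon_b\le1/3$ are covered.

*On a sub-barrier cap obeying (13), $0<\Omega_n<\infty$ for every scalar and tensor mode with $n\ge3$. Up to normalization, exactly one solution of (10) has finite action. For it, $W=-P/\chi$ is finite and positive on the whole cap, and $W(0)=\Omega_n$. The tensor statements do not require (13).*

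First, $C\ge1$. This is clear for tensors. For scalars, $a^2=3w/(2V)$, $w\le1$, and $\nu^2\ge5$ give

$$
C\ge\nu^2+w\left(\frac32\frac{V_{\phi\phi}}V-\frac9{20}s^2\right)\ge\nu^2-4\ge1. \tag{14}
$$

Thus $I$ is positive definite, and every nonzero solution has

$$
\frac{d}{d\sigma}(\chi P)=BP^2+C\chi^2>0. \tag{15}
$$

Existence now follows from the classical construction of a principal solution [18]. For $L<\sigma_*$, a nonzero solution with $\chi(L)=0$ has $\chi P<0$ on $[0,L)$, and so it can be normalized to $\chi(0)=1$. It minimizes $I$ among functions with this initial value and support in $[0,L]$, and by (15) the minimum is $-P(0)$.

These minima decrease to $\Omega_n\ge0$ as $L\to\sigma_*$. Hence the solutions converge on compact intervals to one with $\chi P\le0$ everywhere. Since $\chi P$ is strictly increasing, it is everywhere negative. Therefore $W>0$ and $\Omega_n=W(0)>0$, and by (15) the action of this solution is at most $\Omega_n$.

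For uniqueness, let $E=\exp(2\int_0^\sigma A)$. For tensors, $E=a^2/a_b^2$, so $\int B/E$ diverges by (5). For scalars, use $ga^2V_\phi=\frac32(\dot w+2hw)$ to get

$$
\ln E=4\int_0^\sigma h+\frac{3(1-w)}{\nu^2}-\frac6{\nu^2}\int_0^\sigma hw\ \ge\ 2\int_0^\sigma h. \tag{16}
$$

Then $E\ge a_b^2/a^2$, so $\int CE$ diverges.

Consider the solution with $\chi(0)=P(0)=1$. The functions $x=\chi/\sqrt E$ and $v=P\sqrt E$ obey $\dot x=Bv/E$ and $\dot v=CEx$, so both remain at least 1. Its action $\int(Bv^2/E+CEx^2)$ is therefore infinite in either sector. The solutions of finite action form a vector space, which must then be one-dimensional. This completes the proof.

The product of these Gaussians defines a pure state that is invariant under the rotations of the three-sphere. It is also invariant under time reversal, since every $\Omega_n$ is real.

## 4. Comparison with the Bunch-Davies vacuum

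The Hadamard condition is the short-distance requirement underlying the renormalization of the stress tensor. In Radzikowski's form [19], it says that the wavefront set of the two-point function contains only pairs of null covectors related by geodesic transport, with positive frequency in the first argument. I apply it to the gauge-invariant field $\chi$ in each sector.

*Under the hypotheses of Section 3, the state is Hadamard throughout the regular Lorentzian evolution.*

The proof shows that the state is adiabatic to all orders, a standard route to this property [20]. From (10),

$$
\dot W=BW^2-2AW-C. \tag{17}
$$

On compact intervals, $A=O(1)$, $B=1+O(n^{-2})$, and $C=n^2+O(1)$, all with convergent expansions in $1/n$. Hence (17) has a unique formal solution $n+\sum_{j\ge0}w_j(\sigma)n^{-j}$. Each $w_j$ is fixed algebraically by the background and by earlier coefficients and their derivatives. The truncation $W_J$ at $j=J$ solves (17) up to $O(n^{-J})$.

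Fix $\sigma_1<\sigma_*/2$. For large $n$, $W\ge4n$ implies $\dot W\ge W^2/2$ on $[0,2\sigma_1]$. A value $W(\sigma_1)\ge4n$ would therefore blow up before $2\sigma_1$, so $0<W(\sigma_1)<4n$. The difference $D=W-W_J$ satisfies

$$
\dot D=[B(W+W_J)-2A]D+O(n^{-J}).
$$

Because $W>0$, the bracket is at least $n/2$ for large $n$. Integration from $\sigma_1$ back to the bounce gives

$$
|\Omega_n-W_J(0)|\le O(n\,e^{-n\sigma_1/2})+O(n^{-J-1}). \tag{18}
$$

In Lorentzian time, the mode function has $\chi_n(0)=(2\Omega_n)^{-1/2}$ and $p_n(0)=-i\Omega_n\chi_n(0)$. The ratio $Z=ip/\chi$ obeys

$$
Z'=i(\mathcal BZ^2-\mathcal C)-2\mathcal AZ,
$$

which is (17) with $\sigma=i\eta$. The Taylor series of the two backgrounds are related by the same substitution, so the truncated formal solution $Z_J$ has $Z_J(0)=W_J(0)$. Define

$$
\tilde\chi=(2\Omega_n)^{-1/2}\exp\int_0^\eta(\mathcal A-i\mathcal BZ_J)\,d\eta,\qquad \tilde p=-iZ_J\tilde\chi.
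$$

This pair solves Hamilton's equations up to a relative error $O(n^{-J})$ in $p'$, and by (18) it has the right initial data up to $O(n^{-J-3/2})$.

In the variables $(n\chi,p)$, the matrix of Hamilton's equations is antisymmetric up to $O(1)$. Its propagator is thus bounded uniformly in $n$ on compact time intervals. It follows that for every $J$

$$
\chi_n(\eta)=\frac{e^{-in\eta}}{\sqrt{2n}}\left[\sum_{j=0}^Je_j(\eta)n^{-j}+O(n^{-J-1})\right], \tag{19}
$$

with smooth $e_j$. By the equations of motion, each time derivative of the remainder costs at most one power of $n$.

The two-point function is $\sum_n\chi_n(\eta)\overline{\chi_n(\eta')}\,\Pi_n$, where $\Pi_n$ projects on the $n$th harmonics. The number $n$ is the eigenvalue of the elliptic operator $\hat n=\sqrt{1-\nabla^2}$ on scalars and $\hat n=\sqrt{3-\nabla^2}$ on transverse traceless tensors. By (19), the two-point function is a finite sum of smooth functions of $(\eta,\eta')$ times kernels of $\hat n^{-j-1}e^{-i(\eta-\eta')\hat n}$, plus a remainder with any prescribed number of continuous derivatives.

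The wavefront sets of these half-wave kernels lie in the positive-frequency null geodesic relation of $\mathbb R\times S^3$ [21]. The pseudodifferential projection on transverse traceless tensors does not enlarge them, and the relation is conformally invariant. This proves the claim.

### The Bunch-Davies data

*On a sub-barrier bounce with $V_\phi(\phi_b)\neq0$, the Bunch-Davies data of [6] are not Hadamard.*

For tensors, $R=W+h$ obeys $\dot R=R^2-n^2-u$ with $u=2h^2-2-g^2$. Its formal solution is

$$
R=n+\frac u{2n}+\frac{\dot u}{4n^2}+\frac{\ddot u-u^2}{8n^3}+\cdots.
$$

At the bounce, $u=-2$, $\dot u=0$, and $\ddot u=4-18\epsilon_b$. On the de Sitter cap, $h=\tanh\sigma$ and the exact solution is $W_+=k^2/(n+\tanh\sigma)$. Therefore

$$
\Omega_n^{\rm BD}=\frac{n^2-1}{n},\qquad \Omega_n=\Omega_n^{\rm BD}-\frac{9\epsilon_b}{4n^3}+O(n^{-4}). \tag{20}
$$

At the bounce, each real graviton mode contributes $\langle p^2-\frac13k^2\chi^2\rangle/(4\pi^2a_b^4)$ to the pressure, where $\langle p^2\rangle=\Omega/2$ and $\langle\chi^2\rangle=1/(2\Omega)$. There are $2(n^2-4)$ modes for each $n$. The Bunch-Davies pressure thus exceeds that of the Hadamard state by

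$$
\frac{3\epsilon_b}{4\pi^2a_b^4}\,\ln n_{\max}+O(1). \tag{21}
$$

Two Hadamard two-point functions differ by a smooth function, so this divergence proves the claim. Any state-independent subtraction that gives a finite pressure in the Hadamard state leaves an infinite one for the Bunch-Davies data. Related pathologies of data fixed only to finite adiabatic order are discussed in [22].

For scalars, let $\mathcal M=2\dot h+4h^2+a^2V_{\phi\phi}$. Then $R=W-2h$ obeys

$$
\dot R=R^2-\nu^2-\mathcal M+(gR+\dot g)^2/\nu^2.
$$

At the bounce its formal solution is $n+u/(2n)+(\ddot u-u^2-8\dot g^2)/(8n^3)+\cdots$, where now $u=2h^2-2+g^2+a^2V_{\phi\phi}$. Relative to a Bunch-Davies test field of mass squared $V_{\phi\phi}(\phi_b)$, this gives

$$
\Omega_n-\Omega_n^{\rm BD}=\frac{a_b^4V_\phi V_{\phi\phi\phi}-54\epsilon_b}{8n^3}+O(n^{-4}). \tag{22}
$$

### Bounds for all wavelengths

The correction is confined to a narrow range even at small $n$.

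*On every sub-barrier cap, and for every tensor mode,*

$$
\frac{n^2-1}{c_n}\le\Omega_n\le\frac{n^2-1}{n},\qquad\text{where }c_n>n\text{ solves }c_n^2(c_n^2-n^2)=13. \tag{23}
$$

Here (17) reads $\dot W=W^2+2hW-k^2$. For the upper bound, put $D=W-W_+$ and suppose $D(0)>0$. Since $h\ge\tanh\sigma$, we have $\dot D\ge D^2+2hD$, or $d(a^2D)/d\sigma\ge(a^2D)^2/a^2$. By (5), $D$ would then blow up before $\sigma_*$, which is impossible.

For the lower bound, let $S=(c_n^2+16h^2)^{1/2}$ and $W_-=k^2/(h+S)$. The inequality $\dot W_-\ge W_-^2+2hW_--k^2$ is equivalent to

$$
(1+16h/S)\,\dot h\le c_n^2-n^2+1+15h^2.
$$

Using $\dot h\le1+2h^2$, $S\ge c_n$, and $S\ge4h$, the left side is at most $1+10h^2+16h/c_n$. It therefore suffices that

$$
5h^2-16h/c_n+c_n^2-n^2\ge0,
$$

which holds because $c_n^2(c_n^2-n^2)\ge64/5$.

Now $D=W-W_-$ obeys $\dot D\le(W+W_-+2h)D$. If $D(0)<0$, then $D\le D(0)a_b^2/a^2\to-\infty$. This contradicts $W>0$ and the boundedness of $W_-$, and so (23) follows.

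Any real linear observable of a mode, at any time, has the form $\alpha\chi(0)+\beta p(0)$, with variance $\alpha^2/(2\Omega)+\beta^2\Omega/2$. Since $c_n^2<n^2+13/n^2$, every such graviton variance lies within a factor $(1+13/n^4)^{\pm1/2}$ of its Bunch-Davies value. By (22), scalar variances agree to relative order $n^{-4}$ as well. The divergence (21) is thus removed while the usual inflationary spectra are retained.

## 5. Growth of the coarse-grained entropy

Following a common coarse graining for cosmological perturbations [23], retain only the mean occupation number of each graviton mode,

$$
N_n+\tfrac12=\frac{\mathcal E}{2k},\qquad \mathcal E=\langle p^2+k^2\chi^2\rangle.
$$

The largest entropy compatible with this number is $S_n=(N_n+1)\ln(N_n+1)-N_n\ln N_n$. For general initial data, $N_n$ oscillates while the mode is inside the horizon. The bounds (23) are tight enough to exclude this.

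*On a sub-barrier component, every $N_n$ and $S_n$ increases strictly with $|\eta|$ for as long as the inflaton remains where $V>0$ and $\epsilon\le1/9$.*

By time symmetry it suffices to take $\eta>0$. The hypothesis says that $|V_\phi|\le\frac23V$. Since $\mathcal H'=\frac23(a^2V-f^2)$, the functions $\Gamma_\pm=\mathcal H\pm f$ obey

$$
\Gamma_\pm'\ge-\tfrac23f^2\mp2\mathcal Hf=\tfrac43\mathcal H^2-\tfrac23(\Gamma_\pm+\mathcal H)\Gamma_\pm.
$$

They vanish at the bounce, so they remain nonnegative and $|f|\le\mathcal H$. Consequently

$$
\mathcal H''=\tfrac23\left(2\mathcal Ha^2V+3a^2V_\phi f+4\mathcal Hf^2\right)\ge0, \tag{24}
$$

and so $\mathcal H'\ge1$ and $\mathcal H>0$.

Define $X=\langle k^2\chi^2-p^2\rangle$ and $Y=k\langle\chi p+p\chi\rangle$. Hamilton's equations give

$$
\mathcal E'=2\mathcal HX,\qquad X'=2kY+2\mathcal H\mathcal E,\qquad Y'=-2kX. \tag{25}
$$

The task is to show that $X$ stays positive. From (25), $X''+4(k^2-\mathcal H^2)X=2\mathcal H'\mathcal E$. Hence the quantity

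$$
Q=X'^2+4(k^2-\mathcal H^2)X^2-4\mathcal H'\mathcal EX
$$

satisfies

$$
Q'=-16\mathcal H\mathcal H'X^2-4\mathcal H''\mathcal EX, \tag{26}
$$

which is nonpositive while $X\ge0$.

At the bounce, $X'=0$, and $X=(k^2-\Omega_n^2)/(2\Omega_n)$ is positive by the upper bound in (23). Also $Q=4X(k^2X-\mathcal E)$, which is negative precisely when $\Omega_n^2>k^2(n^2-2)/n^2$.

By the lower bound in (23), this holds if $c_n^2<x_n$, where $x_n=n^2(n^2-1)/(n^2-2)$. That in turn follows from

$$
x_n(x_n-n^2)=\frac{n^4(n^2-1)}{(n^2-2)^2}>13.
$$

The middle expression is $648/49$ for $n=3$ and exceeds $n^2-1\ge15$ for $n\ge4$.

Thus $Q$ is negative up to and including any first zero of $X$. But at such a zero $Q=X'^2\ge0$. So $X$ has no zero, and $\mathcal E'>0$ as claimed.

In the model (2), the hypothesis holds while $|\varphi|\ge\sqrt3$, which is all but roughly the last five e-folds of inflation. The proof applies equally to the Bunch-Davies data, since they satisfy (23).

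## 6. Bounces with no Euclidean ground state

It remains to show that the construction cannot be applied to the whole of Page's superposition. In the model (2), take $\varphi_b>0$ and let

$$
r_b=ma_b=(\varphi_b^2+\lambda)^{-1/2},\qquad \theta=\frac{\varphi_b^2}{\varphi_b^2+\lambda}.
$$

*If $\theta\ln r_b\ge\frac43(n^2-4)$, then the infimum (12) is negative for the scalar modes of order $n$.*

Set $\tau=r_b\sigma$, $T=2\nu^2/(3\theta)\ge10/3$, and $\delta=e^{2T}/r_b^2$. The hypothesis gives $\delta\le e^{-2T}$, so $T\delta<0.005$. Also let $\gamma=\sqrt{1+7\delta}$ and $g_0=\sqrt{3\theta}$.

Consider the background first. Differentiating (3) gives $\ddot g=\mathcal Mg$, with $\mathcal M=2\dot h+4h^2+m^2a^2$, $g(0)=0$, and $g_\tau(0)=g_0$. As long as $\tau\le T$ and $0\le g\le e^\tau$, Eqs. (3) give

$$
0<\dot h\le2e^{2\tau},\qquad 0\le h\le e^{2\tau}/r_b,\qquad \int h\,d\sigma\le\delta/2.
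$$

Together with $\nu^2\le e^{2T}$, these imply

$$
1-\delta\le\frac{\mathcal M}{r_b^2}\le K\le\gamma^2,\qquad K\equiv\frac{\mathcal M+\nu^2+g^2}{r_b^2}. \tag{27}
$$

Comparison with constant coefficients yields $0\le g\le g_0\sinh(\gamma\tau)/\gamma<0.9\,e^\tau$. The assumed bound on $g$ therefore persists, and the cap extends beyond $\tau=T$. The same comparison gives

$$
g_\tau\ge g_0\cosh(\sqrt{1-\delta}\,\tau)\ge0.97\,g_0\cosh\gamma\tau. \tag{28}
$$

Now take the scalar solution with $\chi(0)=1$ and $P(0)=0$. The Euclidean form of (9) implies $\dot\Psi=g\chi$ and $\ddot\chi=(\mathcal M+\nu^2+g^2)\chi+2\dot g\Psi$. With $F=-\Psi/r_b$, these read

$$
\chi_{\tau\tau}=K\chi-2g_\tau F,\qquad F_\tau=-\frac{g\chi}{r_b^2}, \tag{29}
$$

with $\chi_\tau(0)=0$ and $F(0)=g_0/\nu^2=2/(g_0T)>1/T$.

Suppose that $\chi>0$ on $[0,T]$. While $F>0$, we have $\chi\le\cosh\gamma\tau\le1.02\,e^\tau$, and hence $F(0)-F\le\delta<0.005F(0)$. So $F\ge0.99F(0)$ on the whole interval. Eqs. (27)–(29) then give

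$$
\chi_{\tau\tau}\le\gamma^2\chi-\frac{3.8}{T}\cosh\gamma\tau,\qquad\text{whence}\qquad
\chi\le\cosh\gamma\tau-\frac{1.9\,\tau}{\gamma T}\sinh\gamma\tau.
$$

The last expression is negative at $\tau=T$, a contradiction.

Therefore $\chi$ has a first zero at some $\sigma=L<\sigma_*$. Extend it by zero beyond $L$. The resulting function has $I=[\chi P]_0^L=0$. Under a variation $\xi$ with $\xi(0)=0$, its action changes to first order by $2P(L)\xi(L)$, and $P(L)\ne0$. A small variation of the appropriate sign makes $I$ negative, which proves the claim.

The offending perturbation vanishes near the end of the cap, so no boundary condition imposed there can restore positivity. Nor is this the conformal-factor problem, since the constraints have been solved and $B>0$. The negative term in (29) comes from the gravitational self-attraction of the perturbation.

For $n=3$ the hypothesis is $\theta\ln r_b\ge20/3$. With $r_b^2=(1-\theta)/\lambda$, the left side is concave in $\theta$. For $\lambda=5\times10^{-111}$ it is about $6.9$ at both ends of the range

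$$
0.24\sqrt\lambda\le|\varphi_b|\le10^{-3}, \tag{30}
$$

so the hypothesis holds throughout that range. For $\lambda\ll|\varphi_b|\ll1$, the weight (6) is $|\varphi_b|(\varphi_b^2+\lambda)^{-7/4}$. The range (30) therefore carries a fraction $(1+0.24^2)^{-3/4}\approx0.959$ of the total. The fraction excluded by this argument tends to one as $\lambda\to0$.

## 7. Conclusions

The state proposed here superposes the symmetric bounces that have sub-barrier caps, with the perturbations of each prepared on its own cap. It has no exponential weighting by a background action. In the model of [6], it makes sufficient inflation a likely outcome without conditioning on observers.

Its perturbations have been proved to be normalizable and Hadamard, with the inflaton coupled to the metric. The Bunch-Davies data they replace give an infinite pressure at the bounce, although the variances in the two states agree to relative order $n^{-4}$. The two-sided arrow of time envisaged in [6] has been derived for each graviton mode.

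Several limitations remain. The sub-barrier condition, together with (13), is sufficient for a ground state, but I have not shown it to be necessary. It also removes the roughly 4% of the original weight that Section 6 leaves undecided, and the probability (7) depends on that removal. Section 6 rules out a Euclidean preparation on the bounces (30), not every other choice of state there. The probability (7) is specific to the potential (2), since on an infinite plateau the corresponding weight is not normalizable. I have not proved a second law for the scalar modes, nor gone beyond linear order in the perturbations.
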